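\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathscr H}
\newcommand{\cM}{\mathscr M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A stability criterion for Ricci de Turck flow on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compact Ricci-flat manifolds with isolated conical singularities whose cross section is a strictly stable, or a stable and integrable, Einstein manifold. We prove that such a metric is dynamically stable under a Ricci de Turck flow if and only if it is a local maximum of Perelman's $\lambda$-functional. The perturbations need only be small in $L^\infty$, and the reference metric is fixed. Neither tangential stability nor integrability of the Ricci-flat metric is assumed. For unstable cross sections the underlying estimates fail in every gauge. We also give stable Calabi--Yau examples with non-orbifold singularities.
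\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

On closed manifolds, stability of Ricci-flat metrics under the Ricci flow is well understood. \v Se\v sum \cite{Se} proved it for linearly stable and integrable metrics. Haslhofer and M\"uller \cite{HM} showed that the exact condition is local maximality of Perelman's functional $\lambda$. For integrable ALE spaces, see Deruelle and Kr\"oncke \cite{DK} and Stolarski and Waldron \cite{SW}.

A Ricci de Turck flow preserving conical singularities was constructed by Vertman \cite{Ve} for tangentially stable cross sections. The functional $\lambda$ was studied in this setting by Dai and Wang \cite{DW} and by Kr\"oncke and Vertman \cite{KV2}. The strongest stability theorem known to us is due to Kr\"oncke and Vertman \cite{KV}. It assumes linear stability, integrability, and that the singularities are strictly tangentially stable or of orbifold type. The perturbation is small in a weighted H\"older space, and the reference metric is changed infinitely often along the flow.

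The present paper replaces these hypotheses by a necessary and sufficient condition on the metric, for an almost optimal class of cross sections. Part of the tangential stability assumption serves only to exclude pure gauge modes. We remove these modes by adding a term of finite rank to the de Turck vector field.

\subsection{Isolated conical singularities}

\begin{defn}
Let $M$ be the interior of a compact connected manifold of dimension $m=n+1\ge4$ with non-empty boundary $F$. Let $x:M\to(0,1]$ be a boundary defining function with $\{x<\frac12\}=(0,\frac12)\times F$, and put $\bar h=dx^2+x^2g_F$. A smooth metric $h$ on $M$ has isolated conical singularities if $|\bar\nabla^j(h-\bar h)|=O(x^{\tau-j})$ for some $\tau>0$ and all $j\ge0$.
\end{defn}

Throughout, $h$ is Ricci-flat, so that $\Ric(g_F)=(n-1)g_F$. Each component of $F$ corresponds to one singular point. We assume that no component is the unit sphere, whose cone is smooth.

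Let $\kappa$ be the lowest eigenvalue of the Einstein operator $\Delta_E=\nabla^*\nabla-2\mathring R$ on trace-free, divergence-free (TT) tensors on $F$. Tangential stability in \cite{KV} means that $\kappa\ge0$ and that the Laplacian of $F$ has no eigenvalue in $(n,2(n+1))$. Strict tangential stability means that $\kappa>0$ and that there is no eigenvalue in $[n,2(n+1)]$. We impose no condition on the Laplacian.

\begin{defn}
$F$ is \emph{admissible} if $\kappa>0$, or if $\kappa=0$ and $g_F$ is integrable. The latter means that there are Einstein metrics $g_c=g_F+c+O(|c|^2)$ with constant $n-1$, depending analytically (in each $C^j$) on small $c\in\ker\Delta_E|_{TT}$.
\end{defn}

\subsection{Statement of the main results}

We study the autonomous flow
\begin{equation}\label{flow}
\partial_tg=\cR(g):=-2\Ric(g)+\Lie_{W(g)}g
\end{equation}
in one of two gauges. In the \emph{standard gauge}, $W$ is the de Turck field $W_0^k=g^{ij}(\Gamma^k_{ij}(g)-\Gamma^k_{ij}(h))$. We use it only in the setting of \cite{KV}, where each component of $F$ is strictly tangentially stable or a spherical space form; there $\kappa>0$. The \emph{damped gauge} \eqref{gauge} is available for every admissible $F$. It differs from $W_0$ by a term of order zero supported near the singularities. As in \cite{KV}, we do not claim that $W$ is complete.

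Local maxima of $\lambda$ refer to the neighborhood $\cM$ of $h$ defined in \S\ref{short}. If $\kappa>0$ and the gauge is damped, $\cM$ is a small ball around $h$ in the space of $C^{2,\alpha}$ perturbations decaying like $x^\gamma$, for a small $\gamma>0$.

\begin{thm}\label{main}
Let $(M,h)$ be Ricci-flat with isolated conical singularities and admissible cross section.
\begin{enumerate}
\item[(a)] Suppose that $h$ is a local maximum of $\lambda$. For each $\epsilon>0$ there is $\delta>0$ such that every measurable metric $g_0$ with $\|g_0-h\|_{L^\infty}<\delta$ is the initial value, in the sense of distributions, of a smooth solution of \eqref{flow} on $M\times(0,\infty)$ with $\|g(t)-h\|_{L^\infty}<\epsilon$. This solution lies in $\cM$ for $t\ge1$. It converges in $\cM$, at least at a polynomial rate, to a Ricci-flat metric with isolated conical singularities.
\item[(b)] Suppose that $h$ is not a local maximum of $\lambda$. Then there is a solution $g(t)\in\cM$, $t\le0$, with $\lambda(g(0))>0$ and $g(t)\to h$ as $t\to-\infty$. In particular, $h$ is unstable.
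\end{enumerate}
\end{thm}

The next theorem shows that the hypotheses of \cite{KV} lead to case (a). Under those hypotheses, the usual Ricci de Turck flow with the fixed reference metric $h$ therefore converges exponentially for all data close to $h$ in $L^\infty$.

\begin{thm}\label{integrable}
If $F$ is admissible and $h$ is linearly stable and integrable (Definition \ref{intdef}), then $h$ is a local maximum of $\lambda$, and the convergence in Theorem \ref{main}(a) is exponential.
\end{thm}

For every admissible $F$ and small $\epsilon=\|g_0-h\|_{L^\infty}$, our solutions exist on $(0,1]$ and satisfy
\begin{equation}\label{star}
|g-h|\le C\epsilon,\qquad \int_0^t\!\int_{\{r\le x\le2r\}}\bigl(|\nabla g|^2+|W|^2\bigr)\le C\epsilon^2r^{m-2}(r^2+t)
\end{equation}
for all $r,t\in(0,1]$. No choice of gauge achieves this when $\kappa<0$.

\begin{thm}\label{sharp}
Let $\kappa<0$. There is no constant $C$ with the following property: for every $k_0\in C_0^\infty$ with $\epsilon=\sup|k_0|\le1/C$, there are smooth metrics $g(t)$ and vector fields $W(t)$, $0<t\le1$, which satisfy $\partial_tg=-2\Ric(g)+\Lie_Wg$ and \eqref{star}, and have initial value $h+k_0$.
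\end{thm}

The only cross sections left undecided are those with $\kappa=0$ and non-integrable infinitesimal Einstein deformations. Both signs of $\kappa$ occur on Calabi--Yau varieties.

\begin{thm}\label{examples}
For each odd $p\ge5$ there is a Calabi--Yau variety of complex dimension $p^2+1$ with two non-orbifold conical singularities to which Theorem \ref{main}(a) applies. Its cross section is not strictly tangentially stable. The nodal Calabi--Yau threefolds of Hein and Sun \cite{HS} satisfy $\kappa<0$.
\end{thm}

Several ideas are borrowed. Gauge modifications that shift pure gauge indicial roots are used in general relativity, see Hintz and Vasy \cite{HV}. The norms for bounded initial data follow Koch and Lamm \cite{KL}, and the proof of the linear estimate by scaling follows Simon \cite{Si2}. The use of a \L ojasiewicz inequality for $\lambda$ follows \cite{Si1,HM}.

The paper is organized as follows. The damped gauge is constructed in \S\ref{lich}, and the linear estimates are proved in \S\ref{heat}. Short time existence and the functional $\lambda$ are treated in \S\ref{short} and \S\ref{lambda}. Theorems \ref{main}, \ref{integrable}, \ref{sharp} and \ref{examples} are proved in \S\ref{long}, \S\ref{int}, \S\ref{unstable} and \S\ref{CY}. Until the end of \S\ref{int}, $F$ is admissible.

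\section{The Lichnerowicz Laplacian and the damped gauge}\label{lich}

We identify vector fields with one-forms and write $\Delta=\nabla^*\nabla$, $\Delta_L=\Delta-2\mathring R$, $DX=\Lie_Xh$ and $\beta k=\dv k-\frac12d\tr k$. Since $h$ is Ricci-flat,
\begin{equation}\label{ids}
\beta D=-\Delta,\quad \Delta_LD=D\Delta,\quad \beta\Delta_L=\Delta\beta,\quad 2\Ric'_h=\Delta_L+D\beta,\quad (W_0)'_h=\beta .
\end{equation}
A bar marks the model operator on the cone $(0,\infty)\times F$, where we trivialize tensors by radial parallel transport. A section has \emph{rate} $z$ if it equals $x^z$ times a polynomial in $\log x$. A \emph{root} of an operator is the rate of a non-zero solution of its model. If the model is $-\partial_x^2-\frac nx\partial_x+x^{-2}\square$ with $\square$ self-adjoint, the roots solve $z(z+n-1)\in\operatorname{Spec}\square$. They are symmetric about $1-\frac m2$, and logarithms occur only at that value. We call them \emph{upper} if $\re z\ge1-\frac m2$.

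The space $H^j_a$ has the norm $\sum_{i\le j}\|x^{i-a-m/2}\nabla^iu\|_{L^2}$, and $C^{j,\alpha}_a$ is the scale invariant H\"older space of sections of size $O(x^a)$. Here $\alpha\in(0,1)$ is fixed. Put $H^1=H^1_{1-m/2}$. On $M$, Hardy's inequality gives $\|u\|_{H^1}\lesssim\|\nabla u\|_{L^2}+\|u\|_{L^2}$, and $H^1\subset L^2$ is compact. Fix a cutoff $\chi(x)$ equal to $1$ for $x\le x_0/2$ and to $0$ for $x\ge x_0$, with $x_0$ small.

We use the following standard facts \cite{LM,Ma} for a Laplace type operator $A$ and numbers $a'<a$ which are not real parts of roots.
\begin{enumerate}
\item[(E1)] $\bar A:H^2_a\to H^0_{a-2}$ is an isomorphism. A solution of $\bar Au=0$ in $H^0_{a'}+H^0_a$ is a finite sum of solutions with rates $z$, $a'<\re z<a$.
\item[(E2)] On $M$, let $u\in H^0_{a'}$ and $Au\in H^0_{a-2}$. Suppose that all roots with $a'<\re z<a$ satisfy $\re z>a-\tau$. Then $u\in H^2_a$ modulo $\chi$ times the corresponding model solutions, with an estimate by the two given norms. The same holds with $C^{0,\alpha}_{a-2}$ and $C^{2,\alpha}_a$ in place of $H^0_{a-2}$ and $H^2_a$.
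\end{enumerate}
The models of the operators $L$ and $P$ below differ from Laplace type operators only on finitely many modes, where they are systems of Euler equations. Hence (E1) and (E2) hold for them too.

\subsection{Indicial roots}

By Obata's theorem, the least positive degree $\xi_1$ of a homogeneous harmonic function on the cone exceeds $1$. Put $\xi_0=\min(0,\xi_1-2)\in(-1,0]$. If $m=4$, then $F$ consists of space forms and $\xi_0=0$. The following is well known, see \cite{CT,HS,KS}.

\begin{lem}\label{vf}
The upper roots of $\Delta$ on vector fields are real and at least $\xi_0+1>0$. In particular no root has real part in $[2-m,0]$. The harmonic fields of rate in $(0,1]$ are spanned, on each component, by $x\partial_x$, the Killing fields of $F$, and the gradients of homogeneous harmonic functions of degree in $(1,2]$.
\end{lem}

A parallel vector field on $M$ would rescale to one on the cone, so there is none. By compactness and the Bochner formula,
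\begin{equation}\label{korn}
\|X\|_{H^1}\lesssim\|\nabla X\|_{L^2}\le\|DX\|_{L^2},\qquad X\in H^1 .
\end{equation}
If $\sigma$ is a TT tensor on $F$, then $\psi(x)x^2\sigma$ is TT on the cone for every function $\psi$, and $\square$ acts on it by $\Delta_E$. The next lemma is contained in the computation of the indicial set in \cite{KS}. We include a short proof.

\begin{lem}\label{tensors}
Let $k$ be homogeneous of rate $z$ with $\bar\Delta_Lk=0$ and $1-\frac m2\le\re z\le0$. Then $k$ is a combination of $\bar h$, the Hessian of a harmonic function of degree $z+2\in(1,2]$, and a tensor $x^{z+2}\sigma$ with $\sigma$ TT and $\Delta_E\sigma=z(z+n-1)\sigma$. In particular, the upper roots of $\Delta_L$ are real and at least $\xi_0$.
\end{lem}

\begin{proof}
The field $\beta k$ is harmonic of rate $z-1$, so it vanishes by Lemma \ref{vf}. The trace is harmonic, hence locally constant. After subtracting a multiple of $\bar h$ on each component, $k$ is TT.

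We have $\nabla(x\partial_x)=\mathrm{Id}$, and the curvature annihilates $\partial_x$. Therefore $U=k(x\partial_x,\cdot)$ is harmonic and divergence-free, of rate $z+1$. By Lemma \ref{vf}, $U$ is a gradient $\nabla u$ plus a Killing field. Subtracting $\nabla^2u/(z+1)$ from $k$, we may assume that $U$ is Killing. Then $k(U,\cdot)$ is divergence-free, while its flux through $\{x=r\}$ is $r^{-1}\int_{\{x=r\}}|U|^2=\mathrm{const}\cdot r^{n+1}$. So $U=0$ and $k=x^{z+2}\sigma$. The last claim follows from $\kappa\ge0$.
\end{proof}

\subsection{The damped gauge}

Divide $x\partial_x$ and the gradients in Lemma \ref{vf} by their powers of $x$. This gives radially parallel fields $V_i=a_i\phi_i\partial_x+b_i\nabla^F\phi_i$, which we take orthonormal in $L^2(F)$. The $\phi_i$ are eigenfunctions on $F$ with eigenvalues $\lambda_i=0$ or $\lambda_i>n$. Let $\Pi_V$ be the orthogonal projection onto the span of the $V_i$.

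For a symmetric tensor $\sigma$ on $F$ we have $\dv(x^2\sigma)=x^{-1}(-\tr\sigma\,\partial_x+\dv_F\sigma)$. The trace-free Hessian of $\phi_i$ has divergence $-\frac{n-1}n(\lambda_i-n)d\phi_i$. So there is a combination $\sigma_i$ of this Hessian and $\phi_ig_F$ such that $S_i=x^2\sigma_i$ satisfies $\dv S_i=-x^{-1}V_i$. Define
\[
\bar Ek=\frac n{2x}\sum_i\Bigl(\int_F\langle k,S_i\rangle\,dV_F\Bigr)V_i .
\]
The field $S_i(X,\cdot)$ is tangent to the level sets of $x$, so its divergence integrates to zero over each of them. Hence $\int_F\langle \bar DX,S_i\rangle=2x^{-1}\int_F\langle X,V_i\rangle$, that is,
\begin{equation}\label{ED}
\bar E\bar D=n\,x^{-2}\,\Pi_V .
\end{equation}

Let $K=\{x^2\sigma:\sigma\in\ker\Delta_E|_{TT}\}$, and let $\pi$ be the $L^2(F)$-projection onto $K$ on each level set. Note that $\bar E$ and $\beta$ vanish on $K$. The Einstein metrics $g_c$ give Ricci-flat cones $\bar h_c=\bar h+c+\cN(c)$, $c\in K$, with $\cN(c)=O(|c|^2)$. After a reparametrization, $\pi\cN=0$. Let $\omega(c)=O(|c|^2)$ be the radially parallel field with $x^{-1}\omega(c)=\bar W_0(\bar h_c)-\bar E(\bar h_c-\bar h)$. The damped gauge is
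\begin{equation}\label{gauge}
W(g)=W_0(g)-\chi\,\bar E(g-h)-\chi\,x^{-1}\omega(\pi(g-h)),\qquad E:=\chi\bar E .
\end{equation}
If $\kappa>0$, then $K=0$ and the last term of $W$ is absent.

In the standard gauge we put $E=0$, $\cN=0$ and $\omega=0$. We then let $K$ consist of the multiples of $\bar h$ on a strictly tangentially stable component, and of the $\Gamma$-invariant constant tensors on a component with cone $\R^m/\Gamma$.

In both gauges the $\bar h_c$ are Ricci-flat, and the model gauge field vanishes on them. By \eqref{ids}, the linearization of $\cR$ at $h$ is $-L$, where
\[
L=\Delta_L+DE,\qquad LD=DP,\qquad P=\Delta+ED .
\]

\begin{lem}\label{roots}
The only root of $L$ with real part in $[-1,0]$ is $0$, and the solutions of rate $0$ are the elements of $K$.
\end{lem}

\begin{proof}
In the standard gauge this follows from Lemma \ref{tensors} for strictly tangentially stable components, and by lifting to $\R^m$ for the others.

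In the damped gauge, \eqref{ED} adds $n$ to the tangential eigenvalues of the $V_i$, which moves their upper roots beyond $1$. So the only solutions of $\bar PX=0$ with rate of real part in $[0,1]$ are Killing fields.

Let $\bar Lk=0$ with $k$ of rate $z$. Solve $\bar\Delta X=-\bar Ek$ with $X$ of rate $z+1$. Then $\bar\Delta_L(k-\bar DX)=0$. By Lemma \ref{tensors}, $k=c+\bar DX'$ with $c\in K$ and $X'$ of rate $z+1$. Thus $\bar D\bar PX'=0$, and applying $\beta$ shows that $\bar PX'$ is harmonic. Its rate is $z-1$, so it vanishes by Lemma \ref{vf}. Hence $X'$ is Killing and $k=c$.
\end{proof}

Fix $a\in(-1,\xi_0)$, and fix $0<\gamma<\min(1,\tau)$ such that $L$ has no root with real part in $(0,\gamma]$. Put
\[
\cH=\chi K\oplus C^{2,\alpha}_\gamma,\qquad\cH_0=C^{0,\alpha}_{\gamma-2}\subset L^2 .
\]
By (E2) and Lemma \ref{roots},
\begin{equation}\label{reg}
k\in H^2_a,\ Lk\in\cH_0\quad\Longrightarrow\quad\|k\|_{\cH}\lesssim\|Lk\|_{\cH_0}+\|k\|_{H^2_a}.
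\end{equation}

\subsection{The resolvent}

Let $A$ be $\Delta_L$, $\Delta$ or $P$, with upper roots at least $1-\frac m2+\nu$. For $|s|<\nu$ we have
\begin{equation}\label{garding}
\re(Au,x^{2s}u)_{L^2}\ge c\|x^s\nabla u\|^2_{L^2}+c\|x^{s-1}u\|^2_{L^2}-C\|x^su\|^2_{L^2},
\end{equation}
with $C=0$ on the cone. Indeed, on the cone put $v=x^su$. The left side equals $(\bar Av,v)-s^2\|v/x\|^2$, which is at least $(\nu^2-s^2)\|v/x\|^2$ by Hardy's inequality. The gradient term is gained from $(\bar Av,v)\ge\|\nabla v\|^2-C\|v/x\|^2$. The inequality on $M$ follows by a partition of unity.

By \eqref{ED}, $\re(EDX,X)\ge-Cx_0^\tau\|X\|_{H^1}^2$. In view of \eqref{korn}, we fix $x_0$ so small that
\begin{equation}\label{Ppos}
\re(PX,X)_{L^2}\ge c\|X\|^2_{H^1}.
\end{equation}
By \eqref{garding}, $\Delta_L$ has a Friedrichs extension with discrete spectrum. Let $\Pi_\mu$ denote its eigenprojections.

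\begin{prop}\label{semigroup}
On $H^0_{a-2}$, with domain $H^2_a\cap H^0_{a-2}$, the operator $-L$ generates an analytic semigroup, and $-\bar L$ generates a bounded analytic semigroup. The spectrum of $L$ is discrete. Its part in $\{\re\mu\le0\}$ consists of the eigenvalues $\mu\le0$ of $\Delta_L$. They are semisimple, with spectral projections
\[
\cP_\mu=\bigl(1-D(P-\mu)^{-1}E\bigr)\Pi_\mu .
\]
The eigentensors of $\Delta_L$ with $\mu\le0$ are divergence-free.
\end{prop}

\begin{proof}
Take $b=a-2$ for $A=\Delta_L$, and $b=a-1$ for $A=\Delta$ or $P$ on vector fields. By Lemmas \ref{vf} and \ref{tensors}, both $b+1$ and $b+2$ lie strictly between the lower and the upper roots of $A$. (For $\Delta_L$ we use $2-m-\xi_0\le-2$.) So \eqref{garding} holds with $s=-b-\frac m2$.

By the Lax--Milgram lemma, $(z+A)u=f\in H^0_b$ is uniquely solvable in $H^1_{b+1}\cap H^0_b$, with $|z|\|u\|_{H^0_b}\lesssim\|f\|_{H^0_b}$. Here $z$ ranges over a sector of opening larger than $\pi$, whose vertex is $0$ in the case of the cone. By (E1) and (E2), $\|u\|_{H^2_{b+2}}\lesssim\|f\|_{H^0_b}$ as well.

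Put $R_z=(z+\Delta_L)^{-1}$. Since $LD=DP$, the tensor
\begin{equation}\label{resolvent}
k=R_zf-D(z+P)^{-1}ER_zf
\end{equation}
solves $(z+L)k=f$, and $\|k\|_{H^1_a}\lesssim\|f\|_{H^0_{a-2}}$. The operator $L-\Delta$ maps $H^1_a$ to $H^0_{a-2}$. Summing the local estimates for $z+\Delta$ over dyadic annuli therefore gives
\[
|z|\|k\|_{H^0_{a-2}}+\|k\|_{H^2_a}\lesssim\|f\|_{H^0_{a-2}} .
\]
For injectivity, let $(z+L)k=0$ and put $X=-(z+\Delta)^{-1}Ek$. Then $(z+\Delta_L)(k-DX)=0$, and the local estimates put $k-DX$ in the domain. So $k=DX$, whence $(z+P)X=0$ and $k=0$. This proves the statements on semigroups.

On $M$ all four operators have compact resolvent and domain in $H^1$. By \eqref{korn} and \eqref{Ppos}, $z+\Delta$ and $z+P$ are invertible for $\re z\ge0$. So \eqref{resolvent} is the resolvent of $L$ there, away from the poles of $R_z$. On $C_0^\infty$, $R_z$ agrees with the Friedrichs resolvent, so its poles are simple with residues $\Pi_\mu$. This gives the formula for $\cP_\mu$.

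Finally let $\Delta_Le=\mu e$ with $\mu\le0$. Then $\beta e\in H^1_{a-1}$ and $\Delta\beta e=\mu\beta e$. As $a-1>2-m$, Lemma \ref{vf} and (E2) give $\beta e\in H^1$, hence $\beta e=0$. Similarly $\tr e$ is constant, so $\dv e=0$. In particular $\Pi_\mu D=0$ on $H^1$, so $\Pi_\mu\cP_\mu=\Pi_\mu$ and $\cP_\mu\ne0$.
\end{proof}

Put $\cP_-=\sum_{\mu\le0}\cP_\mu$. Interior estimates and \eqref{reg} show that $e^{-L}$ maps $H^0_{a-2}$ boundedly into $\cH$. Consequently
\begin{equation}\label{decay}
\|e^{-tL}(1-\cP_-)\|_{\cH\to\cH}\to0\quad(t\to\infty),\qquad L:(1-\cP_0)\cH\xrightarrow{\ \cong\ }(1-\cP_0)\cH_0 .
\end{equation}

\section{Mapping properties of the heat operator}\label{heat}

The operator $E$ has order zero and acts on each level set of $x$ separately. Hence the usual interior parabolic estimates hold for $L$ on annuli.

\begin{lem}\label{liouville}
A solution of $(\partial_t+\bar L)k=0$ on the cone for $t\le0$, with $|k|\le C(1+x+\sqrt{|t|})^\gamma$, is a constant element of $K$. A bounded solution of $(\partial_t+L)k=0$ on $M\times(-\infty,t_0]$ which vanishes for $t<0$ is zero.
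\end{lem}

\begin{proof}
It suffices to treat backward mollifications of $k$ in time. Then every $\partial_t^jk$ satisfies the same bound as $k$. On $M$, interior estimates give $k\in C^1((-\infty,t_0],H^2_a)$, and Proposition \ref{semigroup} gives $k=0$.

On the cone, interior estimates give $|\partial^j_tk|\lesssim x^{-2j}(x+\sqrt{|t|})^\gamma$ for $x\ge1$, and the corresponding bounds for space derivatives. So $u=\partial_t^2k$ is a $C^1$ curve in the domain of $\bar L$, with $\|u(t)\|_{H^0_{a-2}}\lesssim(1+|t|)^{\gamma/2}$. As the semigroup is bounded analytic,
\[
\|\partial_tu(t)\|_{H^0_{a-2}}\lesssim(t-t')^{-1}\|u(t')\|_{H^0_{a-2}}\to0\qquad(t'\to-\infty).
\]
Thus $k$ is a polynomial in $t$, and it is constant in $t$ by the growth bound. Now (E1) and Lemma \ref{roots} give $k\in K$.
\end{proof}

We work on $M\times(0,1]$ in two settings. In the \emph{regular} setting $\ell(t)=1$, and initial data lie in $\cH$. In the \emph{rough} setting $\ell(t)=\sqrt t$, and initial data lie in $L^\infty$. Put $\rho=\min(x,\ell)$, fix a small $\vartheta>0$, and consider the sets
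\begin{align*}
Q&=B(p,\vartheta\rho)\times[t-\vartheta^2\rho^2,t],&&\rho=\rho(p,t),\\
A&=\{r/2\le x\le2r\}\times[t-r^2,t],&&r\le x_0\ell(t)/8,
\end{align*}
intersected with $\{t\ge0\}$. Let $|\cdot|_{j,Q}$ and $|\cdot|_{j,A}$ be the scale invariant parabolic $C^{j+\alpha}$ norms on them. Put
\[
\cC(u)^2=\sup_{p\in M}\ \sup_{R\le\vartheta x(p)}R^{-m}\int_0^{R^2}\!\!\int_{B(p,R)}|u|^2 .
\]
We define Banach spaces $Z$ and $Y$ by the norms
\begin{align*}
\|k\|_Z&=\sup_Q|k|_{2,Q}+\sup_A\,(\ell/r)^\gamma\inf_{c\in K}|k-c|_{2,A}+\cC(\nabla k),\\
\|f\|_Y&=\sup_Q\rho^2(\ell/\rho)^\gamma|f|_{0,Q}+\inf_{f=f_0+\dv f_1}\Bigl(\sup(\rho^2|f_0|+\rho|f_1|)+\cC(|f_0|^{1/2})^2+\cC(f_1)\Bigr).
\end{align*}
In the regular setting the last term of each norm is omitted. The minimizing constants $c$ of overlapping annuli of comparable size differ by $O((r/\ell)^\gamma)\|k\|_Z$. Summing over dyadic $r$ shows that $\|k(t)\|_\cH\lesssim\|k\|_Z$, for all $t$ in the regular setting and for $t=1$ in the rough one.

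\begin{prop}\label{linear}
In both settings, the problem $(\partial_t+L)k=f\in Y$, $k(0)=k_0$, has a unique solution in $Z$. It satisfies $\|k\|_Z\lesssim\eta:=\|k_0\|+\|f\|_Y$.
\end{prop}

\begin{proof}
In the regular setting we subtract $k_0$ and assume $k_0=0$. In Steps 1--3 we prove the estimate for any solution $k\in Z$, which also gives uniqueness.

\emph{Step 1: small times.} We claim that in the rough setting
\begin{equation}\label{layer}
|k(p,t)|\lesssim\eta+\frac{\sqrt t}{x(p)}\sup|k|,\qquad\cC(\nabla k)\lesssim\eta+\sup|k| .
\end{equation}
Rescale so that $x(p)=1$. We may assume that $t$ is small. For a cutoff $\varphi$ supported in $B(p,\vartheta)$,
\[
(\partial_t+\Delta)(\varphi k)=\varphi f_0-f_1(\nabla\varphi)+\dv(\varphi f_1)+b_0+\dv b_1,\qquad|b_i|\lesssim\sup|k| .
\]
Extend the metric of the ball to $\R^m$ with uniformly bounded geometry. Its heat kernel $\mathcal K$ on tensors satisfies $|\mathcal K|+\sqrt t\,|\nabla\mathcal K|\lesssim t^{-m/2}e^{-d^2/Ct}$.

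In Duhamel's formula, $k_0$ contributes $O(\eta)$, and the $b_i$ contribute $O(\sqrt t\sup|k|)$. The terms with $f_1$ contribute at most $C\eta\int_0^t(t-s)^{-1/2}s^{-1/2}ds\lesssim\eta$. For $f_0$ we use the bound $\eta/s$ when $s\ge t/2$. When $s\le t/2$, we cover by balls of radius $\sqrt t$ and use $\cC$. Both parts are $O(\eta)$. This proves the first inequality. The second is the energy inequality, obtained by testing the equation with $\varphi_R^2k$ on $(0,R^2)$, where $\varphi_R$ is a cutoff at scale $R$.

\emph{Step 2: reduction to supremum norms.} Let $N(k)=\sup_A(\ell/r)^\gamma\inf_{c}\sup_A|k-c|$. Apply Schauder estimates to $k$ on the sets $Q$ and to $k-c$ on the sets $A$. Note that $Lc=O(x^{\tau-2})|c|$ and $\gamma<\tau$. Lower order terms are absorbed by interpolation. With \eqref{layer} we obtain
\[
\|k\|_Z\lesssim\sup|k|+N(k)+\eta .
\]
Let $c_{r,t}$ be the minimizing constant for the annulus with parameters $(r,t)$. Join this annulus to a point with coordinates $(x,t')$, $t'\le t$, by a chain of annuli, which first increases the radius dyadically to $R=r+x+\sqrt{t-t'}$ and then decreases it. If $R/\ell(t)$ is small, this gives
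\begin{equation}\label{chain}
|k(x,\cdot,t')-c_{r,t}|\lesssim(R/\ell(t))^\gamma N(k).
\end{equation}

\emph{Step 3: the a priori estimate.} If it fails, there are solutions $k_i$ with $\sup|k_i|+N(k_i)=1$ and $\eta_i\to0$. They are bounded in $Z$.

We first show that $\sup_{x\ge\delta\ell}|k_i|\to0$ for each $\delta>0$. Otherwise, along a subsequence, $|k_i(p_i,t_i)|\ge c>0$ with $x_i:=x(p_i)\ge\delta\ell(t_i)$. In the rough setting, \eqref{layer} shows that $t_i$ is comparable to $x_i^2$. If $x_i\not\to0$, a subsequence converges locally to a non-zero bounded solution on $M$. If $x_i\to0$, we are in the rough setting, and rescaling by $x_i$ gives such a solution on the cone. In both cases the initial value of the limit is zero, by \eqref{layer} in the rough setting. Extending by zero to negative times contradicts Lemma \ref{liouville}.

By \eqref{chain}, $\sup|k_i|\le\sup_{x\ge\delta\ell}|k_i|+C\delta^\gamma$ for small $\delta$. So $\sup|k_i|\to0$. Hence there are annuli with parameters $(r_i,t_i)$ on which the quantity in $N(k_i)$ is at least $\frac12$, and necessarily $r_i/\ell(t_i)\to0$. Consider
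\[
(\ell(t_i)/r_i)^\gamma\,(k_i-c_{r_i,t_i}),
\]
rescaled parabolically by $r_i$ around $t_i$. The error caused by $Lc_{r_i,t_i}$ is locally $O(r_i^{\tau-\gamma})$. By \eqref{chain}, a subsequence converges to a solution on the cone with $|k|\lesssim(1+x+\sqrt{|t|})^\gamma$. On the unit annulus its distance from $K$ is at least $\frac12$. The limit is defined for all $t\le0$, except possibly in the regular setting. There its initial value lies in $K$, and we extend it backwards by that value. This contradicts Lemma \ref{liouville}.

\emph{Step 4: existence.} Let the data be smooth, with compact support in $M$. The semigroup solution then lies in $C^\infty([0,1],H^2_a)$. By \eqref{reg} it lies in $C^\infty([0,1],\cH)\subset Z$. General data are limits of such data in the sense of distributions, with norms bounded by $C\eta$: cut off in $x$, in the rough setting also near $t=0$, and mollify. The a priori estimate and the Arzel\`a--Ascoli theorem give the solution.
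\end{proof}

\section{Short time existence}\label{short}

Put $\Theta k=k+\chi(x/\ell)\,\cN(\pi k)$. This is the identity unless $\kappa=0$. With $\ell=1$ we define
\[
\cM=\{h+\Theta k: k\in\cH\text{ small}\},
\]
with the topology of $\cH$. We abbreviate $\cR(h+\Theta k)$ by $\cR(k)$. Each $g\in\cM$ equals some $\bar h_c$ up to a term in $C^{2,\alpha}_\gamma$. Hence $\Ric(g)$ and $\cR(g)$ lie in $\cH_0$, and $W(g)\in C^{1,\alpha}_{\gamma-1}\subset H^1$. All three depend analytically on $k$.

\begin{prop}\label{existence}
In both settings, for small $k_0$ there is a unique small $k\in Z$ with $k(0)=k_0$ such that $g=h+\Theta k$ solves \eqref{flow}. It depends analytically on $k_0$, and $\|k\|_Z\lesssim\|k_0\|$.

In the regular setting, $\Phi_t(k_0)=k(t)$ is a local semiflow on $\cH$ with $d\Phi_t(0)=e^{-tL}$. The curve $k(t)\in\cH$ is analytic for $t>0$, and $\|k'(1)\|_\cH\lesssim\|k_0\|_\cH$.
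\end{prop}

\begin{proof}
The equation reads $(\partial_t+L)k=\mathcal Q(k)$, where
\[
\mathcal Q(k)=(\partial_t+L)k-\partial_t\Theta k+\cR(h+\Theta k).
\]
Let $Z_0$ and $Y_0$ be the spaces obtained by setting $\gamma=0$. By Shi's formula \cite{Sh}, for $g=h+u$ the expression $\cR(g)+Lu$ is a sum of
\[
\dv\bigl((g^{-1}-h^{-1})\nabla u\bigr),\qquad\nabla u*\nabla u,\qquad\mathrm{Rm}*u*u,
\]
with coefficients analytic in $u$, and of terms coming from \eqref{gauge}. The latter are $O(\|u\|^2_{Z_0}/x\rho)$. The term $\Theta k-k$ is quadratic in $k$. It is supported in $\{x\le x_0\ell\}$, where $\rho=x$, and in the rough setting this region does not enter $\cC$. It follows that $\mathcal Q$ is holomorphic from a ball in the complexification of $Z_0$ to that of $Y_0$, and vanishes to second order at $0$.

On an annulus $A$, the map $k\mapsto r^2\mathcal Q(k)$ is uniformly Lipschitz from $|\cdot|_{2,A}$ to $|\cdot|_{0,A}$. On the exact cone it vanishes at every small $c\in K$, because $\bar Lc=0$ and $\bar h_c$ is stationary. On $M$ it is therefore $O(r^\tau)$ at such $c$. Thus
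\[
r^2|\mathcal Q(k)|_{0,A}\lesssim\inf_{c\in K}|k-c|_{2,A}+r^\tau\lesssim(r/\ell)^\gamma
\]
on a ball in the complexification of $Z$. So $\mathcal Q:Z\to Y$ is locally bounded, and hence holomorphic. Proposition \ref{linear} and the implicit function theorem give the first part. The semiflow property follows from uniqueness.

For regularity in time, replace \eqref{flow} by $\partial_tg=s\cR(g)$ with $s$ near $1$. In the regular setting this adds the analytic term $(s-1)\cR(k)\in Y$ to $\mathcal Q$. So the solution is analytic in $(s,k_0)$. By uniqueness it equals $k(st)$.
\end{proof}

By interior regularity, the solutions are smooth for $t>0$. In the rough setting, $\|k\|_Z\lesssim\epsilon$ and $|W|\lesssim|\nabla g|+\epsilon/x$ give \eqref{star}. The two settings are consistent. Indeed, since $\pi\cN=0$, a regular solution $h+\Theta k$ has the rough parameter $k+(\chi(x)-\chi(x/\sqrt t))\cN(\pi k)$, which is small in the rough space $Z$.

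\section{Perelman's functional and a \L ojasiewicz inequality}\label{lambda}

For $g\in\cM$, let $\lambda(g)$ be the infimum of $\int(4|\nabla w|^2+\scal_gw^2)\,dV_g$ over $w\in H^1$ with $\int w^2dV_g=1$. Let $\cH'$ be the scalar analogue of $\cH$, with the locally constant functions on $F$ in place of $K$. By (E2), the scalar Laplacian maps $\cH'$ onto the functions of mean zero in $C^{0,\alpha}_{\gamma-2}$, and its kernel consists of the constants.

The implicit function theorem therefore gives a normalized solution $w\in\cH'$ of $4\Delta_gw+\scal_gw=\lambda w$, such that $(w,\lambda)$ is analytic in $k$. As $w$ is close to a positive constant, it is the minimizer. Write $w=e^{-f/2}$ and $G=\Ric+\nabla^2f\in\cH_0$. Perelman's computations \cite{Pe}, compare \cite{DW,KV2}, give
\begin{equation}\label{first}
d\lambda_g(u)=-\int\langle G,u\rangle e^{-f}dV_g,\qquad\dv_g(e^{-f}G)=0 .
\end{equation}
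The boundary terms at $x=r$ are $O(r^{m-2})$ and disappear. Since $x^{\gamma-2}$ is integrable, \eqref{first} also shows that $\lambda$ is continuous under locally uniform convergence within $\cM$.

\begin{lem}\label{gradient}
For $g=h+\Theta k\in\cM$ and $\mu\le0$,
\[
\|G\|_{L^2}\lesssim\|\cR(g)\|_{L^2},\qquad\|\Pi_\mu\cR(g)\|\lesssim\|G\|_{L^2}+\|k\|_\cH\|\cR(g)\|_{L^2}.
\]
If $\cR(g)=0$, then $g$ is Ricci-flat. Along a regular solution, $\lambda$ is continuous on $t\ge0$, and $\frac d{dt}\lambda=2\int|G|^2e^{-f}dV_g$ for $t>0$.
\end{lem}

\begin{proof}
With $U=W+\nabla f\in H^1$ we have $\cR=-2G+\Lie_Ug$. By \eqref{first}, the two summands are orthogonal in $L^2(e^{-f}dV_g)$. This gives the first inequality and the formula for $\frac d{dt}\lambda$.

Since $\|\Lie_Ug-DU\|_{L^2}\lesssim\|k\|_\cH\|U\|_{H^1}$, \eqref{korn} gives $\|U\|_{H^1}\lesssim\|\cR\|_{L^2}$. The second inequality now follows from $\Pi_\mu DU=0$.

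If $\cR=0$, then $G=0$. Its trace and the equation for $w$ give $\Delta_ge^{-f}=\lambda e^{-f}$. A positive eigenfunction in $H^1$ is constant, so $\Ric=0$.
\end{proof}

By \eqref{decay}, $k\mapsto(\cP_0k,(1-\cP_0)\cR(k))$ is an analytic diffeomorphism near $0$. So
\[
\Sigma=\{k:(1-\cP_0)\cR(k)=0\}
\]
is an analytic graph over $\ker L$. For small $k$, the point $k_*\in\Sigma$ with $\cP_0k_*=\cP_0k$ satisfies
\begin{equation}\label{kstar}
\|k-k_*\|_\cH\lesssim\|\cR(k)\|_{\cH_0}.
\end{equation}

\begin{prop}\label{loj}
There is $\theta\in(0,\frac12)$ such that $|\lambda(g)|^{1-\theta}\lesssim\|\cR(g)\|_{\cH_0}$ for all $g\in\cM$ near $h$.
\end{prop}

\begin{proof}
By \eqref{kstar}, \eqref{first} and Lemma \ref{gradient}, we have $\|d\lambda\|\lesssim\|\cR(k)\|_{\cH_0}$ on the whole segment from $k$ to $k_*$. Hence $|\lambda(k)-\lambda(k_*)|\lesssim\|\cR(k)\|^2_{\cH_0}$. \L ojasiewicz's inequality \cite{Lo} for the analytic function $\lambda|_\Sigma$ gives $|\lambda(k_*)|^{1-\theta}\lesssim\|d\lambda(k_*)\|\lesssim\|\cR(k)\|_{\cH_0}$. The two estimates imply the claim.
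\end{proof}

\section{Long time existence and convergence}\label{long}

In this section and the next, unmarked norms of $k$ and $v$ are those of $\cH$. By \eqref{decay}, fix $T\in\mathbb N$ with $\|e^{-TL}(1-\cP_-)\|\le\frac18$. Let $k(t)$ be a regular solution with $\|k(t)\|\le\epsilon$, where $\epsilon$ is small, and put $v=k'$. Then $\cR(k)=\partial_tg=v+O(\epsilon\|v\|)$ in $\cH$. The semiflow property gives $v(t+s)=d\Phi_s(k(t))v(t)$. Hence
\begin{equation}\label{forward}
\|v(t+s)\|\lesssim\|v(t)\|\quad(0\le s\le T),\qquad v(t)=\bigl(e^{-TL}+O(\epsilon)\bigr)v(t-T).
\end{equation}
Thus $\|(1-\cP_-)v(t)\|\le\frac14\|v(t-T)\|$. Proposition \ref{semigroup} and Lemma \ref{gradient} give $\|\cP_-v\|\lesssim\|G\|_{L^2}+\epsilon\|v\|$. Together,
\begin{equation}\label{contract}
\|v(t)\|\le\tfrac12\|v(t-T)\|+C\|G(t)\|_{L^2}.
\end{equation}

For $t\ge T+1$ and a small fixed $\eta>0$, consider
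\[
\Lambda(t)=-\lambda(g(t))+\eta\int_{t-T}^t\|v\|^2 .
\]
The square of \eqref{contract} and Lemma \ref{gradient} give $\Lambda'\le-\frac\eta2\|v(t-T)\|^2$. Proposition \ref{loj} and \eqref{forward} give $|\Lambda|^{1-\theta}\lesssim\|v(t-T)\|$. Put $\Lambda^{[\theta]}=\operatorname{sign}(\Lambda)|\Lambda|^\theta$. Using \eqref{forward} once more, we obtain
\begin{equation}\label{length}
\Lambda'\le-c|\Lambda|^{2-2\theta},\qquad\int_{t_1}^{t_2}\|v\|\,dt\lesssim\Lambda^{[\theta]}(t_1)-\Lambda^{[\theta]}(t_2).
\end{equation}
(On an interval where $\Lambda$ vanishes, $v$ vanishes too.)

In particular, a solution that stays in the $\epsilon$-ball for all time has finite length and converges in $\cH$. Its limit is stationary, hence Ricci-flat. The limit equals a Ricci-flat cone $\bar h_c$ up to $O(x^\gamma)$. Elliptic estimates for $\cR=0$ on annuli give the same decay for all scale invariant derivatives. So the limit has isolated conical singularities.

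\begin{proof}[Proof of Theorem \ref{main}]
(a) The rough solution exists up to $t=1$, stays $C\delta$-close to $h$ in $L^\infty$, and satisfies $\|k(1)\|\lesssim\delta$. We continue it as a regular solution and reset the time to $0$. By Proposition \ref{existence}, $\|k(t)\|\lesssim\delta$ for $t\le T+1$, and $\Lambda(T+1)\lesssim\delta$.

We may assume that $\lambda\le0$ on the $\epsilon$-ball. As long as the solution stays there, $\Lambda\ge0$, and \eqref{length} gives $\|k(t)\|\lesssim\delta^\theta$. For small $\delta$ the solution therefore never leaves the ball, and it converges. Integrating \eqref{length} gives $\Lambda\lesssim t^{-1/(1-2\theta)}$. So the distance to the limit is $O(t^{-\theta/(1-2\theta)})$.

(b) Choose $k_i(0)\to0$ with $\lambda(k_i(0))>0$. The corresponding solutions cannot converge to a Ricci-flat metric, because $\lambda$ is non-decreasing and vanishes on such metrics. So they reach the boundary of the $\epsilon$-ball at first times $t_i\to\infty$. By \eqref{length},
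\[
\|k_i(t)\|\le o(1)+C\max(0,-\Lambda_i(t))^\theta,\qquad T+1\le t\le t_i .
\]
At $t=t_i$ this gives $\lambda(k_i(t_i))\ge-\Lambda_i(t_i)\ge c>0$. Integrating the first inequality in \eqref{length} backwards gives $-\Lambda_i(t_i-s)\le Cs^{-1/(1-2\theta)}$.

A subsequence of $k_i(t_i+\cdot)$ converges locally, and boundedly in $\cH$, to a solution $k(t)$, $t\le0$. It satisfies $\lambda(k(0))\ge c$ and $\|k(t)\|\lesssim|t|^{-\theta/(1-2\theta)}$. By uniqueness, the flows starting at the metrics $g(t)$, which tend to $h$, all pass through $g(0)\neq h$.
\end{proof}

\section{The integrable case}\label{int}

\begin{defn}\label{intdef}
The metric $h$ is linearly stable if $\Delta_L\ge0$. It is integrable if there is a $C^1$ family $k_e\in\cH$, defined for small $e\in\ker\Delta_L$, such that $k_0=0$, each $h+\Theta k_e$ is Ricci-flat, and $\Pi_0k_e=e+o(|e|)$.
\end{defn}

In the standard gauge, the H\"older spaces of \cite{KV} embed into $\cH$ when $\alpha$ and $\gamma$ are small. So integrability in the sense of \cite{KV} implies integrability in this sense.

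\begin{proof}[Proof of Theorem \ref{integrable}]
We first show that a regular solution with Ricci-flat initial value stays Ricci-flat. The tensor $u=\Ric(g(t))$ is $O(x^{\gamma-2})$, is continuous up to $t=0$, and satisfies $\partial_tu=-\Delta_{L,g}u+\Lie_Wu$. The number $\nu=\xi_0+\frac m2-1$ equals $1$ if $m=4$ and exceeds $\frac12$ if $m\ge5$. So there is $s\in[0,\nu)$ with $s>3-\gamma-\frac m2$, and then $x^{s-1}u$ is bounded in $L^2$.

Test the equation with $\varphi^2x^{2s}u$, where $\varphi$ cuts off the region $x\lesssim r$. Since $g$ is close to $h$, and $xW$ and $x^2\nabla W$ are small, \eqref{garding} gives
\[
\frac d{dt}\|\varphi x^su\|^2_{L^2}\lesssim\|\varphi x^su\|^2_{L^2}+\int_{\{x\lesssim r\}}x^{2s-2}|u|^2 .
\]
Gronwall's lemma and $r\to0$ give $u=0$.

For the flow starting at $k_e$ we thus have $G=0$. By \eqref{contract}, it stays $O(|e|)$-close to $0$ and converges, exponentially and uniformly in $e$, to a stationary point $k_e^\infty$. In particular $k_e^\infty$ is continuous in $e$. By Lemma \ref{gradient},
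\[
\|\Pi_0(k^\infty_e-k_e)\|\lesssim|e|\int_0^\infty\|\cR\|_{L^2}\,dt\lesssim|e|^2 .
\]
By Brouwer's theorem, the points $\Pi_0k^\infty_e$ cover a neighborhood of $0$ in $\ker\Delta_L$. Stationary points lie on $\Sigma$, and $\Pi_0$ is a chart for $\Sigma$. Hence $\cR=0$ on $\Sigma$ near $0$.

Consequently $\cR(k)=-L(k-k_*)+O(\|k\|\,\|k-k_*\|)$, and \eqref{kstar} gives $\|\cP_0\cR(k)\|\lesssim\|k\|\,\|\cR(k)\|_{\cH_0}$. This is the almost-orthogonality property of \cite{SW}. By linear stability $\cP_-=\cP_0$, so \eqref{contract} holds for every small solution without the term involving $G$. Thus every small regular solution converges exponentially to a Ricci-flat metric. Monotonicity of $\lambda$ then gives $\lambda\le0$ near $h$.
\end{proof}

\section{Unstable cross sections}\label{unstable}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\sigma$ be an $L^2$-normalized TT tensor on $F$ with $\Delta_E\sigma=\kappa\sigma$. Let $\psi=x^{-(n-1)/2}K_\nu(x)$, where $K_\nu$ is the modified Bessel function and $\nu^2=\kappa+(n-1)^2/4$. This real function solves
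\[
\psi''+\tfrac nx\psi'-\kappa x^{-2}\psi=\psi
\]
and decays exponentially at infinity. Since $\kappa<0$, we have $|\psi|+x|\psi'|=O(x^{-b})$ at $0$ for some $b<n-1$. Choose $u_0\in C_0^\infty(0,\infty)$ with $\int u_0\psi x^ndx\ne0$.

Suppose that $C$ exists. Let $(g_i,W_i)$ be solutions with initial value $h+\epsilon_iu_0(x/r_i)x^2\sigma$, where $\epsilon_i,r_i\to0$. Rescale parabolically by $r_i$. By \eqref{star}, a subsequence of $(g_i-h)/\epsilon_i$ converges weakly to a bounded tensor $k$ on the cone, defined for all $t\ge0$. Likewise $W_i/\epsilon_i$ converges weakly in $L^2_{\rm loc}$ to a field $W$.

The nonlinear terms of the equation have the form
\[
\nabla\bigl((g-h)*\nabla g+(g-h)*W\bigr)+\nabla g*\nabla g+W*\nabla g .
\]
By \eqref{star} they are $O(\epsilon_i^2)$ as distributions, up to $t=0$. Hence
\[
\partial_tk=-\bar\Delta_Lk+\bar D(W-\beta k),\qquad k(0)=u_0x^2\sigma .
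\]
Radial multiples of $x^2\sigma$ are divergence-free, so they annihilate the last term. Therefore $u=\int_F\langle k,x^2\sigma\rangle$ is a bounded weak solution of $\partial_tu=u''+\frac nxu'-\kappa x^{-2}u$ with initial value $u_0$.

We may test this equation with $\psi$, since cutting off at $x=r$ causes an error $O(r^{n-1-b})$. This gives $\int u\psi x^ndx=e^t\int u_0\psi x^ndx$, contradicting the boundedness of $u$.
\end{proof}

\section{Calabi--Yau examples}\label{CY}

Parallel spinors were used by Dai, Wang and Wei \cite{DWW} to obtain local maxima of $\lambda$ on closed manifolds. Here we use the index argument of Lichnerowicz, which needs no deformation theory.

\begin{prop}\label{spin}
Let $(M,h)$ be K\"ahler of even complex dimension $d\ge4$, with a parallel holomorphic volume form. Suppose that $F$ is admissible and that one of the cones is not flat. Then $h$ is a local maximum of $\lambda$.
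\end{prop}

\begin{proof}
The manifold is spin, with $S^+=\Lambda^{0,\rm even}$ and $S^-=\Lambda^{0,\rm odd}$. By the Lichnerowicz formula, the Dirac operator $H^1(S^+)\to L^2(S^-)$ has closed range. Its kernel contains the constant function $1$.

An element of the cokernel is an $L^2$ solution of $\nabla^*\nabla\psi=0$. This operator has no roots in $(2-m,0)$, and $-\frac m2>2-m$. So $\psi\in H^1$ by (E2), and $\psi$ is parallel. If $\psi\neq0$, rescaling gives a parallel $(0,q)$-form with $q$ odd on the non-flat cone. By the theorems of Gallot \cite{Ga} and Berger, this cone has restricted holonomy $SU(d)$ or $Sp(d/2)$. Neither group fixes such a form. So the Dirac operator is surjective with non-trivial kernel.

Under the usual identification of spinor bundles, the Dirac operator of $g\in\cM$ is a small perturbation of that of $h$. Hence it has a kernel element $0\ne\psi\in H^1$. The Lichnerowicz formula and Kato's inequality give $\int(4|\nabla|\psi||^2+\scal_g|\psi|^2)\,dV_g\le0$. Thus $\lambda(g)\le0$.
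\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
\emph{The varieties.} Let $B$ be the Grassmannian of $p$-planes in $\mathbb C^{2p}$, and put $d=p^2+1$. The projective cone over the Pl\"ucker embedding of $B$ is Gorenstein, with anticanonical bundle $\mathcal O(2p+1)$. Take its double cover branched along a general member of $|\mathcal O(4p+2)|$. This variety has trivial canonical bundle and two singular points, each isomorphic to the affine cone over $B$.

The affine cone carries Calabi's Ricci-flat K\"ahler cone metric. Its cross section is a circle bundle over $B$, where $B$ is normalized by $\Ric=2d\,g_B$. By \cite{EGZ}, the double cover has a Ricci-flat K\"ahler metric $h$ with bounded potentials. Zhang \cite[Theorem 7.1]{Zh}, extending \cite{HS}, proved that near a point isomorphic to the vertex of a Calabi--Yau cone with smooth cross section, such a metric converges to the cone metric at a polynomial rate, with all derivatives. So $h$ has isolated conical singularities.

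\emph{The bound $\kappa\ge8$.} For a TT tensor $\sigma$ on $F$, non-negativity of the square norm of the symmetrized derivative gives Koiso's inequality \cite[Chapter 12]{Be}
\[
(\Delta_E\sigma,\sigma)\ge2(n-1)\|\sigma\|^2-4(\mathring R\sigma,\sigma).
\]
The curvature of $F$ is that of the unit sphere plus the horizontal lift of $R_B-R_{\mathbb{CP}}$. Here $R_{\mathbb{CP}}$ is the K\"ahler curvature tensor of constant holomorphic sectional curvature $4$. The unit sphere contributes $\mathring R=-1$ on trace-free tensors, and $n+1=2d$. Hence $\kappa\ge4d-4w$, where $w\ge0$ is the largest eigenvalue of $\mathring R_B-\mathring R_{\mathbb{CP}}$.

Identify $T^{1,0}B$ with $\mathbb C^p\otimes\mathbb C^p$. Let $\tr_1,\tr_2$ be the partial traces, and let $s_1,s_2$ be the transpositions of the two copies of the first, respectively second, factor in $(\mathbb C^p\otimes\mathbb C^p)^{\otimes2}$. On Hermitian tensors $H$ and on complex symmetric tensors $S$,
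\begin{align*}
\mathring R_BH&=\tfrac dp\,(1\otimes\tr_1H+\tr_2H\otimes1),&\mathring R_BS&=-\tfrac dp\,(s_1+s_2)S,\\
\mathring R_{\mathbb{CP}}H&=2(H+\tr H\cdot1),&\mathring R_{\mathbb{CP}}S&=-4S .
\end{align*}
The difference has the eigenvalues $0$, $d-2$, $-2$ and $4\pm2d/p$. For $p\ge5$ the largest is $d-2$, so $\kappa\ge8$.

For odd $p$ the dimension $d$ is even, and Proposition \ref{spin} shows that Theorem \ref{main}(a) applies. Since $B$ has holomorphic vector fields, Matsushima's theorem gives the Laplace eigenvalue $4d=2(n+1)$ on $B$, and hence on $F$. So $F$ is not strictly tangentially stable. It is not a space form, as $R_B\ne R_{\mathbb{CP}}$.

\emph{Nodes.} The cross section of a threefold node is a circle bundle over $\mathbb{CP}^1\times\mathbb{CP}^1$. The difference of the two K\"ahler forms pulls back to a closed primitive $(1,1)$-form on the cone, which is therefore harmonic. It has rate $-2$. The associated symmetric tensor is harmonic, and is the lift $\sigma$ of the difference of the two metrics. This tensor is TT on $F$, and $\Delta_E\sigma=-2(-2+4)\sigma=-4\sigma$. Thus $\kappa<0$, as is also known from \cite{GHP}.
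\end{proof}

\end{document}
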